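\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title[Lifting and sparse factorization]{Lifting along a curve and factorization of sparse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial in $n$ variables with partial degrees at most $\delta$, over a field of zero or large characteristic. Let $T$ be the total number of terms of $f$ and of its irreducible factors, and let $\rho\le\delta$ be the largest number of factors involving the same variable. We give a randomized algorithm which factors $f$ with $\Ot(nT(\rho+\sqrt\delta)+n\delta^2)$ field operations and at most $n\log_2T$ factorizations in one or two variables. The best general bound previously known to us has a term $d^3T$, where $d$ is the total degree. For bounded partial degrees, our algorithm is softly linear in the size of its input and output. It rests on a lifting theorem which recovers sparse factors from their restrictions to $n$ concurrent lines.
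\end{abstract}

\maketitle

\section{Introduction}

How much cheaper does factorization become when a polynomial has few terms? In \cite{W09}, Weimann approaches this question for two variables. He first decides which divisors on a fixed curve are cut out by factors. He then recovers each factor from its restriction, by solving a linear system with one unknown for each lattice point of its Newton polygon. This line of work has led to complexity bounds in terms of the area of the polygon, see \cite{W25}.

In $n$ variables, a Newton polytope may have exponentially more lattice points than the polynomial has terms. Since factors can be much denser than their product \cite{GK}, the natural parameter is the total number $T$ of terms in the input and the output. Known algorithms which are softly linear in $T$ multiply $T$ by a power $d^\vartheta$ of the total degree. For irreducible factorization in full generality, Demin and van der Hoeven \cite{DH} obtain $\vartheta=3$. A method which computes a dense univariate image at each of $T$ evaluation points cannot go below $\vartheta=1$. Even for greatest common divisors, Huang and Gao \cite{HG} obtain $\vartheta=1$ and ask whether $\vartheta=1/2$ is possible.

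We obtain $\vartheta=1$ for the factorization of all polynomials, and $\vartheta=1/2$ unless there are very many factors. In both cases the total degree is replaced by the partial degree.

We count operations in a field $K$ and operations on integers of logarithmic size. The notation $\Ot$ hides powers of $\log(2nT\delta)$, where $\delta\ge1$ bounds the partial degrees. We assume throughout that
\begin{center}
$(H)$\quad\textit{the characteristic of $K$ is zero or greater than $\max(4T,2\delta^2)$.}
\end{center}
Random elements are drawn uniformly and independently from a finite set $S\subset K$. \emph{With high probability} means with probability at least $1-C(n\delta T)^3/|S|$, for an absolute constant $C$. The algorithms do not need to know $T$.

\medskip
\noindent\textbf{Sparse lifting.} For $c\in K^n$ and $g\in K[x_1,\dots,x_n]$, we write
$$
g_{|i}(y)=g(c_1,\dots,c_{i-1},yc_i,c_{i+1},\dots,c_n)
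$$
for the restriction of $g$ to the $i$-th coordinate line through $c$.

\begin{theo}\label{t1}
Let $A,B\in K[x_1,\dots,x_n]$ be nonzero with partial degrees at most $\delta$, and suppose that
$$
A/B=\kappa\, g_1^{\mu_1}\cdots g_r^{\mu_r},\qquad \kappa\in K^*,\quad \mu_j\in\mathbb Z\setminus\{0\},
$$
where the $g_j$ are nonconstant, pairwise coprime polynomials. Let $T$ be the total number of terms of $A,B,g_1,\dots,g_r$. Suppose that each variable occurs in at most $\rho$ of the $g_j$, and put $\tau=\min(\sqrt\delta,T)$.

Let $c\in S^n$ be random. Given $A$, $B$, $c$, the $\mu_j$ and the sparse univariate polynomials $g_{j|i}/g_j(c)$, one can compute all the $g_j/g_j(c)$, with high probability, in
$$
\Ot\big(nT(\rho+\tau)+n\tau^3\big)
$$
operations.
\end{theo}

Since $\rho$ and $\tau$ can be bounded by $T$, this cost is also polynomial in $n$, $T$ and $\log\delta$.

\medskip
\noindent\textbf{Application to polynomial factorization.} The restrictions of the irreducible factors can be read from a few coordinate planes through $c$. This gives our main result.

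\begin{theo}\label{t2}
Let $f\in K[x_1,\dots,x_n]$, $n\ge2$, be nonconstant with partial degrees at most $\delta$. Let $T$ be the total number of terms of $f$ and of its distinct irreducible factors, and let $\rho\le\delta$ be the largest number of these factors involving the same variable. With high probability, one can compute the irreducible factorization of $f$ with
$$
\Ot\big(nT(\rho+\sqrt\delta)+n\delta^2\big)
$$
operations, and at most $n\log_2T$ factorizations of polynomials over $K$ in one or two variables with partial degrees at most $\delta$.
\end{theo}

For algebraically closed $K$ this is absolute factorization. For bounded $\delta$ the number of operations is $\Ot(nT)$. This is optimal up to logarithms, as the input and output consist of $T$ exponent vectors of length $n$.

\medskip
\noindent\textbf{Related results.} Sparse factorization algorithms go back to Zippel \cite{Z}, von zur Gathen--Kaltofen \cite{GK} and Kaltofen--Trager \cite{KT}. For later work, see \cite{MT,HG23} and especially \cite{DH}, which is the closest to ours. We borrow several ideas. Restricting Newton's iteration to the nonzero coefficients is due to Zippel \cite{Z}. We recognize sparse polynomials by the method of Prony and Ben-Or--Tiwari \cite{BT}, applied to derivatives as in \cite{GKS}, with the early termination argument of Kaltofen and Lee \cite{KL}. Recombination uses the differential equation of Ruppert \cite{R} and Gao \cite{G}. Parisse \cite{P} also proposed to use $O(n)$ bivariate factorizations.

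\medskip
\noindent\textbf{Organization.} Section 2 proves Theorem \ref{t1} and applies it to greatest common divisors and squarefree decomposition. Section 3 proves Theorem \ref{t2}, compares it with earlier bounds and states what remains open.

\section{Sparse lifting}

\subsection{Notations and motivation}
We keep the notations of Theorem \ref{t1}. Choose a second random vector $e\in S^n$ and consider the germ of curve
$$
\xi(z)=\big(c_1\exp(e_1z),\dots,c_n\exp(e_nz)\big).
$$
We only use it modulo $z^{4T}$, where it is defined thanks to $(H)$. A monomial $x^a$ restricts to $c^a\exp(\nu_az)$, where $\nu_a=\langle e,a\rangle$. For a polynomial $g$, we put
$$
g^{[i]}(y,z)=g(\xi_1,\dots,y\xi_i,\dots,\xi_n),
$$
so that $g^{[i]}(y,0)=g_{|i}(y)$.

Suppose that $x_i$ occurs in $g_j$. A \emph{slice of $g_j$ in direction $i$} is the sum $h$ of all terms of $g_j$ of a given degree $l$ in $x_i$, provided that this sum is nonzero. The coefficient of $y^l$ in $g_j^{[i]}$ is then $h(\xi)$. For each $i$, the slices in direction $i$ have at most $T$ terms altogether.

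A slice with $t$ terms can be recognized from about $2t$ Taylor coefficients of $h(\xi)$. Hence at precision $P$ only $O(T/P)$ slices in each direction remain unknown. We will lift these without expanding the others one by one.

\medskip
\noindent\textit{Example 1.} Let $g=\sum_{l\le\delta}G_l\,x_1^l$, where $G_0$ has about $T/2$ terms and each other $G_l$ has about $T/(2\delta)$ terms. Lifting every coefficient to the precision required by $G_0$ costs $\delta T$. But beyond precision $O(T/\delta)$, the only unknown is $G_0$.

\medskip
We use the softly linear algorithms of \cite{GG} for univariate polynomials and series: product, division, extended gcd, shortest linear recurrence, Taylor shift, multipoint evaluation, simultaneous remainders, sums of fractions and Newton iteration. Over $K[z]/(z^N)$, and for divisors with invertible leading coefficient, the cost of products and divisions is multiplied by $\Ot(N)$.

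\subsection{Moments}
For a polynomial $h=\sum_a h_ax^a$, define
$$
m_k(h)=\sum_a h_ac^a\nu_a^k,\qquad
R_h(s)=\sum_a\frac{h_ac^a}{s-\nu_a}=\sum_{k\ge0}m_k(h)s^{-k-1}.
$$
The coefficient of $z^k$ in $h(\xi)$ is $m_k(h)/k!$. Let $\Delta_k(h)=\det\big(m_{u+v}(h)\big)_{0\le u,v<k}$.

\begin{lemm}\label{gen}
The following hold with high probability.
\begin{enumerate}
\item[(G1)] $c_1\cdots c_nA(c)B(c)\neq0$.
\item[(G2)] For each $j$, the $\nu_a$ attached to the terms of $g_j$ are distinct.
\item[(G3)] For each slice $h$ with $t$ terms, $\Delta_1(h),\dots,\Delta_t(h)$ are nonzero.
\item[(G4)] For each $i$, the polynomials $g_{1|i},\dots,g_{r|i}$ are pairwise coprime.
\end{enumerate}
\end{lemm}

\begin{proof}
By the Schwartz--Zippel lemma, it suffices to deduce these conditions from the nonvanishing of nonzero polynomials in $(c,e)$ whose degrees add up to $O((n\delta T)^3)$. This is clear for (G1). It is also clear for (G2), since distinct exponent vectors remain distinct in $K^n$ by $(H)$.

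The Cauchy--Binet formula gives
$$
\Delta_k(h)=\sum_{|I|=k}\ \prod_{a\in I}h_ac^a\prod_{\{a,b\}\subset I}(\nu_a-\nu_b)^2,
$$
where $I$ runs over sets of exponents of $h$. The set of the $k$ lexicographically largest exponents contributes a monomial in $c$ which no other set contributes. So $\Delta_k(h)$ is a nonzero polynomial, of degree at most $n\delta T+T^2$. There are at most $nT$ pairs $(h,k)$, which settles (G3).

Since $\Delta_1(h)=h(c)$, condition (G3) implies $\deg g_{j|i}=\deg_{x_i}g_j$. Then (G4) follows from the nonvanishing at $c$ of the resultants in $x_i$ of the pairs of factors involving $x_i$. They are nonzero polynomials by coprimality. As $g_1\cdots g_r$ divides $AB$, their degrees add up to at most $4n\delta^2$ for each $i$.
\end{proof}

From now on we assume (G1)--(G4), and we normalize $g_j(c)=1$. The input then tells us which variables occur in $g_j$, which slices exist, and their values at $c$.

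\begin{lemm}\label{prony}
Let $N\le4T$.
\begin{enumerate}
\item Suppose that $R_{h_1},\dots,R_{h_v}$ are given, with denominators of total degree $t$. Then any given linear combination of the $h_u(\xi)$ can be computed modulo $z^N$ in $\Ot(t+N)$ operations.
\item Let $h$ be a slice with $t$ terms and let $N$ be even. From $h(\xi)\bmod z^N$ we can decide whether $t<N/2$, and if so compute $R_h$, in $\Ot(N)$ operations.
\item From the fractions $R_h$ of all slices of $g_j$, we can compute $g_j$ in $\Ot(nt_j)$ operations, where $t_j$ is its number of terms.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Add the fractions along a balanced tree, expand the sum at infinity, and divide the coefficients by factorials.

(2) Compute a shortest monic linear recurrence for $m_0(h),\dots,m_{N-1}(h)$, and let $L\le t$ be its order. If $L<N/2$, the recurrence gives $\Delta_{L+1}(h)=0$, so $L=t$ by (G3). Thus $L<N/2$ if and only if $t<N/2$. In this case the recurrence is unique because $\Delta_t(h)\ne0$. Its characteristic polynomial is therefore the denominator $\prod_a(s-\nu_a)$ of $R_h$, and one multiplication gives the numerator.

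(3) Adding the fractions of one direction gives $R_{g_j}$. Its denominator $\Lambda$ is squarefree by (G2). For each variable $x_i$ of $g_j$ and each binary position $b$, let $\Lambda_{i,b}$ be the product of the denominators of those slices in direction $i$ whose degree $l$ has digit $1$ in position $b$.

We maintain a factorization of $\Lambda$ into pieces, starting with a single piece. For each $(i,b)$, we reduce $\Lambda_{i,b}$ modulo all the pieces, split each piece by a gcd, and record the digit. This costs $\Ot(t_j)$ for each $(i,b)$. At the end, each nonconstant piece is a linear factor $s-\nu_a$, and its recorded digits spell out $a$. Multipoint evaluation gives the residues of $R_{g_j}$. Dividing them by $c^a$ gives the coefficients of $g_j$.
\end{proof}

Note that no root finding is needed.

\subsection{The linearized equation}
Let $P$ be a power of $2$. A slice is \emph{closed} at precision $P$ if it has fewer than $P/2$ terms, and \emph{open} otherwise. The \emph{lifting data at precision $P$} consist of $R_h$ for each closed slice $h$, and of $h(\xi)\bmod z^P$ for each open slice $h$. The input of Theorem \ref{t1} provides these data for $P=1$.

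Suppose that they are known at precision $P$ and that some slice is open, so that $P\le2T$. Fix a direction $i$. Let $J$ be the set of $j$ such that $x_i$ occurs in $g_j$, and let $M$ be the number of open slices in direction $i$. Then
\begin{equation}\label{count}
|J|\le\rho,\qquad M\le T,\qquad MP\le2T.
\end{equation}
For $j\in J$, write $\gamma_j=g_{j|i}$. Choose a polynomial $\wt g_j$ in $y$ over $K[z]/(z^{2P})$ which is congruent to $g_j^{[i]}$ modulo $z^P$ and involves the same powers of $y$ as $\gamma_j$. Choose also one of these powers, $y^{l_j}$.

Let $u_j(z)$ be the quotient of the coefficient of $y^{l_j}$ in $\wt g_j$ by that in $g_j^{[i]}$. Both coefficients are units, and $u_j\equiv1\bmod z^P$. Hence
\begin{equation}\label{hat}
\wh g_j:=u_j\,g_j^{[i]}=\wt g_j+z^P\varepsilon_j \pmod{z^{2P}},
\end{equation}
where $\varepsilon_j$ is defined modulo $z^P$ and has no term in $y^{l_j}$.

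Write $\mathcal L(g)=\partial_yg/g$. This operator turns products into sums and kills units which do not depend on $y$. By \eqref{hat},
$$
\mathcal L(g_j^{[i]})=\mathcal L(\wt g_j)+z^P\partial_y(\varepsilon_j/\wt g_j)\pmod{z^{2P}}.
$$
The factorization of $A/B$ therefore gives the linear equation
\begin{equation}\label{lin}
\partial_y\Big(\sum_{j\in J}\mu_j\frac{\varepsilon_j}{\wt g_j}\Big)=E\pmod{z^P},
\end{equation}
where
$$
E=z^{-P}\Big(\mathcal L(A^{[i]})-\mathcal L(B^{[i]})-\sum_{j\in J}\mu_j\mathcal L(\wt g_j)\Big).
$$
We have $\sum_j\deg\gamma_j\le2\delta$ and $|\mu_j|\le\delta$, so the $\mu_j$ are nonzero in $K$.

A \emph{step in direction $i$} computes, for some choice of the $\wt g_j$ and $l_j$, the following series modulo $z^{2P}$ for all $j\in J$: the coefficients of $\wh g_j$ attached to open slices, and the values $\wh g_j(1,z)$ and $\partial_y\wh g_j(1,z)$. We give two ways of performing it.

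\begin{prop}\label{dense}
A step can be performed in $\Ot(T+\delta P)$ operations.
\end{prop}

\begin{proof}
Take $\wt g_j=g_j^{[i]}\bmod z^P$ and $l_j=\deg\gamma_j$, so that $\deg_y\varepsilon_j<\deg_y\wt g_j$. Applying Lemma \ref{prony}(1) to each power of $y$, we compute the $\wt g_j$, $A^{[i]}$ and $B^{[i]}$ in $\Ot(T+\delta P)$ operations.

All denominators in $E$ are nonzero at $(y,z)=(1,0)$. We add the fractions and expand $E$ modulo $(y-1)^{2\delta}$. Put $W=\sum_j\mu_j\varepsilon_j/\wt g_j$ and $G=\prod_j\wt g_j$. Integrating \eqref{lin} gives $W-W(1,z)$ modulo $(y-1)^{2\delta+1}$. This determines
$$
Q=\big(W-W(1,z)\big)\,G,
$$
which is a polynomial of degree at most $2\delta$ in $y$. Now
$$
Q\equiv\mu_j\varepsilon_j\,(G/\wt g_j)\pmod{(\wt g_j,z^P)}.
$$
We reduce $Q$ modulo all the $\wt g_j$. Reducing $G$ modulo all the $\wt g_j^{\,2}$ gives the residues of $G/\wt g_j$ modulo $\wt g_j$. These are invertible by (G4), and we invert them by an extended gcd at $z=0$ followed by Newton iteration. We obtain the $\varepsilon_j$, and hence the $\wh g_j$. All of this costs $\Ot(\delta P)$.
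\end{proof}

\begin{prop}\label{sparse}
Except with probability $6\delta M/|S|$, a step can be performed in $\Ot\big(T(M+\rho)+M^3\big)$ operations.
\end{prop}

\begin{proof}
In $\wt g_j$ we take the coefficient $h(\xi)\bmod z^{2P}$ for each closed slice $h$, and the known truncation for each open slice. The closed coefficients are kept in the form $R_h$ and are never expanded individually.

If $g_j$ has a closed slice in direction $i$, we let $l_j$ be its degree. Then $u_j=1$, and the closed coefficients of $\varepsilon_j$ vanish. Otherwise we choose $l_j$ arbitrarily. In both cases, $\varepsilon_j=\sum_l\varepsilon_{jl}(z)y^l$ involves only open degrees $l\ne l_j$. Let $U$ be the set of these pairs $(j,l)$, and let $M'=|U|\le M$. Equation \eqref{lin} becomes
\begin{equation}\label{sys}
\sum_{(j,l)\in U}\varepsilon_{jl}(z)\,\psi_{jl}(y,z)=E(y,z),\qquad
\psi_{jl}=\mu_j\,\partial_y(y^l/\wt g_j).
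\end{equation}

We claim that the functions $\psi_{jl}(y,0)$ are linearly independent over $K$. A linear relation means that $\sum_j\mu_j\eta_j/\gamma_j$ has derivative zero, where $\eta_j\in K[y]$ has degree at most $\deg\gamma_j$ and no term in $y^{l_j}$. This rational function has degree at most $2\delta$, so it is constant by $(H)$. By (G4), each $\gamma_j$ divides $\eta_j$, and so $\eta_j$ is a scalar multiple of $\gamma_j$. Comparing the coefficients of $y^{l_j}$ gives $\eta_j=0$, which proves the claim.

Choose random $y_1,\dots,y_{M'}$. After multiplication by $\prod_j\gamma_j^2$, the $\psi_{jl}(y,0)$ become independent polynomials of degree at most $4\delta$. So, except with probability $6\delta M'/|S|$, no $y_k$ is a root of $A_{|i}B_{|i}$ and the matrix $(\psi_{jl}(y_k,0))$ is invertible. Evaluating \eqref{sys} at the $y_k$ then gives a square system over $K[z]/(z^P)$ with a unique solution.

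Let us bound the cost. Fix one of the points $1,y_1,\dots,y_{M'}$. We need the values at this point of $A^{[i]}$, $B^{[i]}$, the $\wt g_j$ and their $y$-derivatives. By Lemma \ref{prony}(1), those of $A^{[i]}$ and $B^{[i]}$ cost $\Ot(T+P)$, and those of the closed part of $\wt g_j$ cost $\Ot(t_j+P)$. The open parts and one row of the matrix cost $\Ot(MP)$. Building the system thus takes
$$
\Ot\big((M+1)(T+\rho P+MP)\big)
$$
operations.

To solve it, we invert the matrix at $z=0$ in $O(M^3)$ operations and proceed by divide and conquer on the precision. A solution at precision $N$ needs two solutions at precision $N/2$ and one matrix-vector product, which costs $\Ot(M^2N)$. The total is $\Ot(M^2P)$. The stated bound now follows from \eqref{count} and $P\le2T$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
A step determines $g_j^{[i]}$ only up to the unknown series $u_j$. This is the leading coefficient problem of multivariate Hensel lifting \cite{Wa,K}. We solve it by combining the $n$ directions.

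Let $\lambda_j(z)=g_j(\xi(z))$. The chain rule gives
\begin{equation}\label{ode}
\frac{\lambda_j'}{\lambda_j}=\sum_i e_i\,\mathcal L(g_j^{[i]})(1,z),\qquad\lambda_j(0)=1,
\end{equation}
where $i$ runs over the variables of $g_j$. The $i$-th term is unchanged when $g_j^{[i]}$ is multiplied by a unit depending only on $z$. It can therefore be computed from the output of the step in direction $i$.

To pass from precision $P$ to precision $2P$, we proceed as follows.
\begin{enumerate}
\item Perform a step in each direction, using Proposition \ref{dense} if $M>\sqrt\delta$ and Proposition \ref{sparse} otherwise.
\item Solve \eqref{ode} modulo $z^{2P}$ for each $j$.
\item In each direction, compute $u_j=\wh g_j(1,z)/\lambda_j$ and divide the open coefficients of $\wh g_j$ by it. This gives $h(\xi)\bmod z^{2P}$ for every open slice $h$.
\item Apply Lemma \ref{prony}(2) to these slices, with $N=2P$.
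\end{enumerate}
The result is the lifting data at precision $2P$.

If $M>\sqrt\delta$, then \eqref{count} gives $\tau=\sqrt\delta$ and $\delta P\le2T\sqrt\delta$, so the step costs $\Ot(T\tau)$. Otherwise $M\le\tau$, and the step costs $\Ot(T(\tau+\rho)+\tau^3)$. Items (2) to (4) handle $O(n\rho)$ series of length $2P\le4T$, together with the open slices. They cost $\Ot(n\rho T)$.

All slices are closed after $O(\log T)$ doublings, and Lemma \ref{prony}(3) then returns the $g_j$ in $\Ot(nT)$ operations. The failure probabilities in Proposition \ref{sparse} add up to $O(n\delta T\log T/|S|)$. Together with Lemma \ref{gen}, this proves the theorem. \hfill$\square$

\subsection{Two direct consequences}
For the next two problems, the input of Theorem \ref{t1} comes from univariate gcds alone.

\begin{coro}\label{gcd}
For polynomials with partial degrees at most $\delta$, each of the following can be computed with high probability in $\Ot\big(n(T+\delta)\sqrt\delta\big)$ operations, where $T$ is the total number of terms of the input and output.
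\begin{enumerate}
\item The gcd $D$ of two polynomials $A$ and $B$, together with the cofactors $A/D$ and $B/D$.
\item The squarefree decomposition $f=\kappa\prod_\mu g_\mu^{\,\mu}$ of a polynomial $f$.
\end{enumerate}
\end{coro}

\begin{proof}
Restricting the input to the $n$ lines costs $\Ot(nT)$. Constant factors are omitted below.

(1) By (G4) for the two cofactors, their restrictions are obtained up to scalars by reducing $A_{|i}/B_{|i}$ to lowest terms. We normalize them at $y=1$ and apply Theorem \ref{t1} with exponents $1$ and $-1$. A second application, to the fraction $A/(A/D)$, gives $D$.

(2) With high probability, the restrictions of $\prod_\mu g_\mu$ are squarefree, since its discriminants are nonzero by $(H)$. The squarefree decomposition of $f_{|i}$ then gives the $g_{\mu|i}$ up to scalars. The multiplicities of the factors involving $x_i$ are distinct and their sum is at most $\delta$. So Theorem \ref{t1} applies with $\rho\le\sqrt{2\delta}$.
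\end{proof}

\section{Application to polynomial factorization}

\subsection{Preliminaries and notations}
Let $f=\kappa\, g_1^{\mu_1}\cdots g_r^{\mu_r}$ be the irreducible factorization of $f$. After dividing by a monomial, we may assume that no variable divides $f$. We must find the restrictions of the $g_j$ to the coordinate lines through a random point $c$.

A generic affine plane preserves irreducibility, but substituting it into a sparse polynomial is expensive. We use instead the coordinate planes $\Pi_{ik}$ through $c$, on which only $x_i$ and $x_k$ vary. Once the $c^a$ are known, restricting $f$ to such a plane costs $O(T+\delta^2)$. However, irreducibility may be lost.

\medskip
\noindent\textit{Example 2.} Over $\mathbb C$, the polynomial $\prod(x_1\pm\sqrt{x_2}\pm\sqrt{x_3})$ is irreducible, but it splits on both $\Pi_{12}$ and $\Pi_{13}$. Each plane groups the four roots on the first line into two pairs. The two groupings together connect all four roots.

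\medskip
We will show that this last property always holds. We use the following result of Gao \cite[Theorem 2.3]{G}, which extends \cite{R}.

\medskip
\noindent\textit{Let $g(X,Y)$ have bidegree $(m,m')$ and satisfy $\gcd(g,\partial_Xg)=1$, over a field of characteristic zero or greater than $(2m-1)m'$. Consider the pairs $(v,w)$ of polynomials of bidegrees at most $(m-1,m')$ and $(m,m'-1)$ such that
\begin{equation}\label{gao}
\partial_Y(v/g)=\partial_X(w/g).
\end{equation}
They form a vector space whose dimension is the number of absolutely irreducible factors of $g$.}

\medskip
After multiplication by $g^2$, equation \eqref{gao} is a linear system whose entries are linear in the coefficients of $g$. If $m,m'\le\delta$, it has at most $4\delta^2$ unknowns. We impose two more conditions on $c$.
\begin{enumerate}
\item[(G5)] For each $i$, the restriction of $g_1\cdots g_r$ to the $i$-th line is separable, of degree $\deg_{x_i}(g_1\cdots g_r)$.
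\item[(G6)] For each $g_j$ and each ordered pair $(x_i,x_k)$ of its variables, the system \eqref{gao} keeps its generic rank when the other variables are specialized at $c$.
\end{enumerate}
Condition (G5) is the nonvanishing of leading coefficients and discriminants. Condition (G6) requires one nonzero minor, of degree at most $4\delta^2\deg g_j$, for each $(i,j,k)$. The degrees add up to $O(n^3\delta^3)$, so both conditions hold with high probability.

\subsection{Recombination on coordinate planes}
Fix a variable $x_i$ of $f$. We say that two irreducible factors of $f_{|i}$ are \emph{linked} if, for some $k\ne i$, they divide the restriction to the $i$-th line of the same irreducible factor of $f_{|\Pi_{ik}}$. We call \emph{classes} the connected components of this relation.

\begin{prop}\label{recomb}
Assume (G1), (G5) and (G6).
\begin{enumerate}
\item If $g_j$ involves $x_i$, then every irreducible factor of $g_{j|\Pi_{ik}}$ involves $x_i$.
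\item The classes are the sets of irreducible factors of the $g_{j|i}$, for the $g_j$ involving $x_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g=g_j$ involve $x_i$. Write $x'$ for the other variables and $c'$ for the corresponding coordinates of $c$. Let $\Gamma$ be the set of roots of $g(x_i,c')$ in $\bar K$. By (G5), each $\alpha\in\Gamma$ extends to a root $\phi_\alpha\in\bar K[[x'-c']]$ of $g$. For $Z\subset\Gamma$, put
$$
H_Z=\sum_{\alpha\in Z}\frac{g}{x_i-\phi_\alpha}\in\bar K[[x'-c']][x_i].
$$
Its value at $x_i=\phi_\alpha$ is a unit if $\alpha\in Z$, and is zero otherwise.

Let $x_k$ be another variable of $g$. Let $\Omega$ be an algebraic closure of the fraction field of the power series ring over $\bar K$ in the $x_l-c_l$, $l\ne i,k$. The polynomial $g$ is irreducible over $K(x_l:l\neq i,k)$ and $\partial_{x_i}g\ne0$, so $g$ and $\partial_{x_i}g$ are coprime in $\Omega[x_i,x_k]$. Hence the irreducible factors $h_1,\dots,h_s$ of $g$ in this ring are distinct and involve $x_i$.

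Viewing the $\phi_\alpha$ in $\Omega[[x_k-c_k]]$, these factors partition $\Gamma$ into nonempty blocks $Z_1,\dots,Z_s$, and
$$
H_{Z_b}=g\,\partial_{x_i}h_b/h_b.
$$
In particular, $H_{Z_b}$ is a polynomial of degree at most $\delta$ in $x_k$.

The restriction of $H_{Z_b}$ to $\Pi_{ik}$ is thus a polynomial, and it vanishes exactly on the branches outside $Z_b$. An absolutely irreducible factor of $g_{|\Pi_{ik}}$ which has one such branch divides it. So the roots of each factor lie in a single block, and at least $s$ factors involve $x_i$.

On the other hand, each absolutely irreducible factor $h$ of $\bar g=g_{|\Pi_{ik}}$ gives a solution $(\bar g\,\partial_{x_i}h/h,\ \bar g\,\partial_{x_k}h/h)$ of the specialized system \eqref{gao}. These solutions are linearly independent, because $dh/h$ has a pole along $h=0$ and along no other curve of the plane. By (G6) and Gao's theorem over $\Omega$, the solution space has dimension $s$. Hence $\bar g$ has exactly $s$ absolutely irreducible factors, they all involve $x_i$, and their sets of roots are the blocks. This proves (1), the case where $x_k$ does not occur in $g$ being trivial.

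Each irreducible factor of $f_{|\Pi_{ik}}$ divides the restriction of some $g_j$. So, by (G5), the members of a class divide a single $g_{j|i}$. Let $g=g_j$ and let $Z\subset\Gamma$ correspond to their roots. By the definition of a class and the previous paragraph, $Z$ is a union of blocks for every other variable $x_k$ of $g$. Thus $H_Z$ has degree at most $\delta$ in each variable, and so it is a polynomial. Its coefficients lie in $K$ by Hensel's lemma, because $Z$ is the set of roots of a polynomial over $K$.

If $Z\ne\Gamma$, then $H_Z$ vanishes at a root $\phi_\alpha$ of the irreducible polynomial $g$, so $g$ divides $H_Z$. This is impossible, since $H_Z\ne0$ and $\deg_{x_i}H_Z<\deg_{x_i}g$. Hence $Z=\Gamma$, which proves (2).
\end{proof}

The planes containing the $i$-th line therefore reveal every factor involving $x_i$. The next lemma shows that few values of $i$ are needed.

\begin{lemm}\label{pivot}
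Let $q_1,\dots,q_w$ be irreducible polynomials, none of them a monomial. Suppose that each $q_v$ involves a variable $x_{i_v}$ and none of $x_{i_1},\dots,x_{i_{v-1}}$. Then every nonzero multiple of $q_1\cdots q_w$ has at least $2^w$ terms.
\end{lemm}

\begin{proof}
As a polynomial in $x_{i_1}$, the factor $q_1$ has positive degree and a nonzero constant coefficient. So the multiple has at least two nonzero coefficients with respect to $x_{i_1}$. Each of them is divisible by $q_2\cdots q_w$, and we conclude by induction.
\end{proof}

\subsection{The algorithm and the proof of Theorem \ref{t2}}\

\smallskip
\noindent\textit{Input:} A sparse polynomial $f\in K[x_1,\dots,x_n]$.

\noindent\textit{Output:} Its irreducible factors in sparse form, with their multiplicities.

\medskip
\noindent\textit{Step 1. Prepare the input.} Remove the largest monomial dividing $f$. Choose $c$ at random and compute $c^a$ for each exponent $a$ of $f$. Start with an empty list of factors. A listed factor is represented by its multiplicity and its restrictions to the $n$ lines.

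\medskip
\noindent\textit{Step 2. Choose a pivot.} If the listed factors account for all the partial degrees of $f$, go to Step 4. Otherwise, choose $i$ for which they do not. Factor $f_{|i}$ and the $n-1$ polynomials $f_{|\Pi_{ik}}$.

\medskip
\noindent\textit{Step 3. Recombine.} Compute the classes. For each class and each $k$, multiply the distinct irreducible factors of $f_{|\Pi_{ik}}$ whose restrictions to the $i$-th line are divisible by a member of the class. Restrict the product to the $i$-th and $k$-th lines, and normalize it to be $1$ at $c$. Add to the list the factors not already present, with the multiplicity which their class has in $f_{|i}$. Return to Step 2.

\medskip
\noindent\textit{Step 4. Lift.} Apply Theorem \ref{t1} with $A=f$ and $B=1$. The remaining constant factor is $f(c)$.

\medskip
By Proposition \ref{recomb} and (G5), the products formed in Step 3 are, up to scalars, the $g_{j|\Pi_{ik}}$ for all $g_j$ involving $x_i$. A factor which is already listed is recognized by its restriction to the $i$-th line. So Step 4 receives the correct input.

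Each pivot reveals a new factor, which involves this pivot and none of the earlier ones. By Lemma \ref{pivot}, there are at most $\log_2T$ pivots. Each of them requires $n$ factorizations and $\Ot(n(T+\delta^2))$ further operations. Step 4 costs $\Ot(nT(\rho+\sqrt\delta)+n\delta^{3/2})$. This proves Theorem \ref{t2}. \hfill$\square$

\begin{coro}
Over a finite field $\mathbb F_q$ satisfying $(H)$, the polynomial $f$ can be factored with high probability in an expected number of
$$
\Ot\big(nT(\rho+\sqrt\delta)+n\delta^3+n\delta^2\log q\big)
$$
operations.
\end{coro}

\begin{proof}
In characteristic greater than $2\delta^2$, Lecerf's randomized algorithm \cite{L} reduces a factorization of bidegree $(\delta,\delta)$ to univariate factorizations of total degree $O(\delta)$, in $\Ot(\delta^3)$ expected operations. These cost $\Ot(\delta^2\log q)$ by the Cantor--Zassenhaus algorithm \cite[Chapter 14]{GG}.
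\end{proof}

\subsection{Comparison with related results}

\subsubsection{Comparison with Demin--van der Hoeven}
Let $d$ be the total degree, so that $\delta\le d\le n\delta$ when $\delta$ is the largest partial degree. The general algorithm of \cite[Section 7.7]{DH} costs $\Ot(d^3T+d^{10})$, plus a univariate factorization of degree $O(d^2)$. Their count leaves out the handling of exponent vectors, which ours includes.

Their inductive algorithm \cite[Section 6]{DH} costs $\Ot(n(T+d^2s))$, where $s\le T$ is the number of interpolation points. It does not always return irreducible factors, because it starts from a single coordinate plane. Proposition \ref{recomb} removes this obstruction. Theorem \ref{t1} replaces the overhead $d^2$ by $\rho+\sqrt\delta$, although ours multiplies $T$ rather than $s$.

For bounded $\delta$ and $d$ of order $n$, the general bound falls from $\Ot(n^3T+n^{10})$ to $\Ot(nT)$.

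\subsubsection{Comparison with Huang--Gao}
The gcd algorithm of \cite{HG} costs $\Ot(nTd)$. For $T\ge\delta$, Corollary \ref{gcd} reaches the bound $\Ot(nT\sqrt d)$ which they ask about. However, our $T$ counts the terms of the cofactors and theirs does not. So we answer their question only when the cofactors are part of the output.

\subsection{Conclusion}
Apart from a few bivariate problems whose size does not depend on $T$, sparse factorization costs $\Ot(\rho+\sqrt\delta)$ operations per entry of the input and output. We have not removed this factor entirely. We have not treated small characteristic or bit complexity over number fields, and for $n=2$ the reduction gives nothing new.

\begin{thebibliography}{99}

\bibitem{BT} M. Ben-Or, P. Tiwari, \textit{A deterministic algorithm for sparse multivariate polynomial interpolation}, Proc. STOC 1988, 301--309.

\bibitem{DH} A. Demin, J. van der Hoeven, \textit{Factoring sparse polynomials fast}, arXiv:2312.17380.

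\bibitem{G} S. Gao, \textit{Factoring multivariate polynomials via partial differential equations}, Math. Comp. 72 (2003), 801--822.

\bibitem{GG} J. von zur Gathen, J. Gerhard, \textit{Modern Computer Algebra}, 3rd ed., Cambridge University Press, 2013.

\bibitem{GK} J. von zur Gathen, E. Kaltofen, \textit{Factoring sparse multivariate polynomials}, J. Comput. System Sci. 31 (1985), 265--287.

\bibitem{GKS} D. Grigoriev, M. Karpinski, M. Singer, \textit{The interpolation problem for $k$-sparse sums of eigenfunctions of operators}, Adv. Appl. Math. 12 (1991), 76--81.

\bibitem{HG23} Q.-L. Huang, X.-S. Gao, \textit{New sparse multivariate polynomial factorization algorithms over integers}, Proc. ISSAC 2023.

\bibitem{HG} Q.-L. Huang, X.-S. Gao, \textit{Sparse polynomial GCD algorithms asymptotically linear in all fundamental parameters}, arXiv:2609.08074.

\bibitem{K} E. Kaltofen, \textit{Sparse Hensel lifting}, Proc. EUROCAL 1985, LNCS 204, 4--17.

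\bibitem{KL} E. Kaltofen, W.-s. Lee, \textit{Early termination in sparse interpolation algorithms}, J. Symbolic Comput. 36 (2003), 365--400.

\bibitem{KT} E. Kaltofen, B. Trager, \textit{Computing with polynomials given by black boxes for their evaluations}, J. Symbolic Comput. 9 (1990), 301--320.

\bibitem{L} G. Lecerf, \textit{New recombination algorithms for bivariate polynomial factorization based on Hensel lifting}, Appl. Algebra Engrg. Comm. Comput. 21 (2010), 151--176.

\bibitem{MT} M. Monagan, B. Tuncer, \textit{The complexity of sparse Hensel lifting and sparse polynomial factorization}, J. Symbolic Comput. 99 (2020), 189--230.

\bibitem{P} B. Parisse, \textit{Sparse multivariate factorization by mean of a few bivariate factorizations}, arXiv:1611.02569.

\bibitem{R} W. Ruppert, \textit{Reducibility of polynomials $f(x,y)$ modulo $p$}, J. Number Theory 77 (1999), 62--70.

\bibitem{Wa} P. S. Wang, \textit{An improved multivariate polynomial factoring algorithm}, Math. Comp. 32 (1978), 1215--1231.

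\bibitem{W09} M. Weimann, \textit{Algebraic osculation and factorization of sparse polynomials}, arXiv preprint, April 2009.

\bibitem{W25} M. Weimann, \textit{Improvements of convex-dense factorization of bivariate polynomials}, arXiv:2501.06028.

\bibitem{Z} R. Zippel, \textit{Newton's iteration and the sparse Hensel algorithm}, Proc. SYMSAC 1981, 68--72.

\end{thebibliography}

\end{document}
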